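\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.15in]{geometry}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\sHom}{\underline{\mathrm{Hom}}}
\DeclareMathOperator{\Dist}{Dist}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\mult}{mult}

\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title[Simple and baby Verma modules in the Auslander--Reiten quiver]
{Simple and baby Verma modules in the Auslander--Reiten quiver: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Farnsteiner and R\"ohrle determined the position of the simple modules and the baby Verma modules in the stable Auslander--Reiten quiver of a Frobenius kernel of a reductive group. We give a short proof of their theorem, valid in every positive characteristic. The components are constructed directly, with one Laurent polynomial in each case to count direct summands. We use no support varieties, no finite generation of cohomology, and no prior restriction on the tree classes.
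\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a connected reductive group over an algebraically closed field $k$ of characteristic $p>0$, with a maximal torus $T$ and opposite Borel subgroups $B^\pm=TU^\pm$. Fix $r\ge1$, and let $A=\Dist(G_r)$ be the distribution algebra of the $r$-th Frobenius kernel. For $\lambda\in X(T)$, the baby Verma module
\[
Z_r(\lambda)=A\otimes_{\Dist(B_r^+)}k_\lambda
\]
has a simple top $L_r(\lambda)$, and every simple $A$-module arises in this way. All modules are finite-dimensional. The \emph{component} of a non-projective indecomposable module is its component in the stable Auslander--Reiten quiver of $A$.

\begin{theorem}
Let $\lambda\in X(T)$.
\begin{enumerate}
\item[(a)] If $L_r(\lambda)$ is not projective, its component is $\ZZ[\tilde A_{12}]$ or $\ZZ[A_\infty]$. In the latter case, the almost split sequence ending in $L_r(\lambda)$ has an indecomposable middle term.
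\item[(b)] If $Z_r(\lambda)$ is not projective, its component has tree class $A_\infty$, and the almost split sequence ending in $Z_r(\lambda)$ has an indecomposable middle term.
\end{enumerate}
\end{theorem}

\subsection*{Previous work}
This is the main theorem of Farnsteiner and R\"ohrle \cite{FR2}, who assume $p\ge3$ throughout. They had treated baby Verma modules for $r=1$ in \cite{FR1}. The proof in \cite{FR2} is the only one known to us. It rests on the theory of support and rank varieties of Friedlander--Suslin and Suslin--Friedlander--Bendel, and on Farnsteiner's classification of components \cite{F2}, which includes an analogue of Webb's theorem \cite{We}.

For (a), that proof also uses the theorem that components of complexity at least three are $\ZZ[A_\infty]$ \cite{F2}, the reduction of simple modules of smaller complexity to $\mathrm{SL}(2)_r$ \cite{F1}, a separate analysis of $\mathrm{SL}(2)_r$ \cite{F3}, and Kawata's theorem on simple modules that do not lie at the end of their component \cite{Ka}. For (b), the classification leaves three tree classes, and two of them are excluded using Verma filtrations of $G_rT$-modules. K\"ulshammer's later quantum analogues \cite{Ku} likewise use support varieties and a form of Webb's theorem.

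\subsection*{What is new}
Our proof uses none of these results, and it includes $p=2$. Its inputs are the triangular decomposition of $A$, the conjugation action of $G$, and the basic properties of almost split sequences of graded and ungraded modules.

For (a), the observation is that a simple module stays indecomposable on restriction to $B_r^-$, whereas all almost split sequences in its component split there. Counting summands of restrictions then produces the $A_\infty$-component, unless one of two specific modules decomposes. One extreme degree of the projective cover settles both possibilities. For (b), a graded baby Verma module has no self-extensions, for degree reasons, and a short count of stable homomorphisms produces its component.

Some ingredients are adapted from elsewhere. Gradings are already central in \cite{FR2}. Splitting almost split sequences by restriction is a standard device for finite groups \cite[4.12.10]{Be}, and Farnsteiner \cite{F4} uses it with $\pi$-points to obtain additive functions. Formula \eqref{spherical} below says that a graded baby Verma module is a spherical object. That spherical objects give rise to $\ZZ[A_\infty]$ is known from J\o rgensen \cite{Jo} and Keller--Yang--Zhou \cite{KYZ}. We prove directly what we need from these ideas.

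\section{Background}

\subsection*{The graded algebra}
Put $A^\pm=\Dist(U_r^\pm)$, $A^0=\Dist(T_r)$ and $R^\pm=\Dist(B_r^\pm)$. The algebra $A^0$ is a product of copies of $k$, and multiplication gives bijections
\[
A^\pm\otimes A^0\cong R^\pm\cong A^0\otimes A^\pm,
\qquad
A^\mp\otimes R^\pm\cong A\cong R^\pm\otimes A^\mp ;
\]
see \cite[II.3]{Ja}. All these algebras are finite-dimensional Hopf algebras, hence Frobenius \cite{LS}. We write $\Omega$ for the syzygy operator of $A$, and add a subscript for other algebras.

Grade $A$ by giving vectors of $T$-weight $\beta$ the degree $2\operatorname{ht}(\beta)$. Then $A^\pm$ is local, and $\rad R^\pm$ is the sum of the components of non-zero degree. Considering a projective cover shows, for a graded module $V\ne0$:
\begin{equation}\label{degrees}
\begin{gathered}
\text{all degrees of $\Omega_{R^+}V$ are greater than the lowest degree of $V$;}\\
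\text{all degrees of $\Omega_{R^-}V$ are less than the highest degree of $V$.}
\end{gathered}
\end{equation}
The socle of $A^-$ is one-dimensional, so it is the component of lowest degree, say $-s$. Each indecomposable graded projective (equivalently, injective) $R^-$-module is free of rank one over $A^-$. Its socle is therefore simple and lies $s$ degrees below its top. The restriction of $Z_r(\lambda)$ to $R^-$ is such a module.

It is classical that $A$ is symmetric \cite{Hu}. We recall an argument which also shows that the form has degree zero. The left integrals of $A^*$ form a line $kt$, and the form $t(ab)$ is non-degenerate \cite{LS}. Under conjugation, $G$ acts on $kt$ by a character. This character is trivial on the centre and on the derived group, so $t$ is $G$-invariant. Invariance under $T$ shows that $t$ has degree zero. Invariance under $G_r$ and the identity $ab=\sum\operatorname{ad}(a_{(1)})(ba_{(2)})$, which holds by cocommutativity, give $t(ab)=t(ba)$.

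For $g\in G(k)$, let $M^g$ be the twist of $M$ by conjugation with $g$. Let $w$ represent the longest element of the Weyl group. Conjugation with $w$ negates degrees, and it interchanges $A^+$ with $A^-$ and $R^+$ with $R^-$. Thus $M\mapsto M^w$ is also an auto-equivalence of graded modules, if we put $(M^w)_i=M_{-i}$.

\begin{lemma}\label{twist}
The following hold for ungraded modules.
\begin{enumerate}
\item[(i)] Twisting by $G(k)$ fixes every simple module up to isomorphism. If it fixes a module, it fixes each indecomposable summand of that module.
\item[(ii)] A simple module that is free over $A^+$ or over $A^-$ is projective.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The group $G(k)$ is generated by its maximal tori, which are divisible groups. So it acts trivially on any finite set.

(ii) Let $L=L_r(\lambda)$ be such a module. As $L^w\cong L$, it is free over $A^-$, so $L=Z_r(\lambda)$ by dimension. Hence $L$ is projective over $R^-$ and, by twisting, over $R^+$. Thus $A\otimes_{R^+}L$ is projective. The multiplication map $A\otimes_{R^+}L\to L$ is split by the map induced from $k_\lambda\hookrightarrow L$.
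\end{proof}

\subsection*{Almost split sequences}
We use the following general facts about a finite-dimensional $\ZZ$-graded algebra \cite[\S\S3--4]{GG1}, \cite[\S\S1, 3]{GG2}. Its graded modules, with maps of degree zero, form a Krull--Schmidt category with almost split sequences. Radicals and socles of graded modules are graded. Forgetting the grading preserves indecomposability, projective covers, injective hulls and almost split sequences. Two indecomposable graded modules that are isomorphic as ungraded modules differ by a shift of degrees.

The rest of this section applies to both graded and ungraded $A$-modules. Since $A$ has a symmetrizing form of degree zero, the Auslander--Reiten translation is $\tau=\Omega^2$, and the Auslander--Reiten formula reads
\begin{equation}\label{duality}
\sHom(M,N)^*\cong\sHom(N,\Omega M).
\end{equation}
Here $\sHom$ denotes homomorphisms modulo those that factor through a projective.

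For an indecomposable non-projective $M$, write the almost split sequence starting in $\Omega M$ as
\begin{equation}\label{AR}
0\longrightarrow\Omega M\longrightarrow\vartheta M\oplus Q
\longrightarrow\Omega^{-1}M\longrightarrow0,
\end{equation}
where $Q$ is projective and $\vartheta M$ has no projective summand. Extend $\vartheta$ to direct sums. It commutes with $\Omega$, with twisting and with forgetting the grading. The non-projective part of the middle term of the almost split sequence \emph{ending} in $M$ is $\Omega\vartheta M$.

Write $X\mid M$ if $X$ is isomorphic to a direct summand of $M$. For indecomposable $X$, let $\mult(X,M)$ be its multiplicity as a summand. We need three standard properties, in which $M$, $X$ and $V$ are indecomposable and non-projective.
\begin{enumerate}
\item[(P1)] In \eqref{AR}, $Q\ne0$ if and only if $M$ is simple. In that case $Q$ is the projective cover of $M$ and $\vartheta M=\rad Q/\soc Q$.
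\item[(P2)] $\mult(X,\vartheta M)=\mult(M,\vartheta X)$.
\item[(P3)] With $h=\dim\sHom(V,-)$ and $\delta$ the Kronecker symbol on isomorphism classes,
\[
h(\vartheta M)=h(\Omega M)+h(\Omega^{-1}M)-\delta_{V,M}-\delta_{V,\Omega^{-1}M}.
\]
\end{enumerate}
Property (P1) is \cite[V.5.5]{ARS}. For (P2), the spaces of irreducible maps $\Omega M\to X$, $X\to\Omega^{-1}M$ and $\Omega X\to M$ have the same dimension; see \cite[VII.1, X.1]{ARS}. For (P3), apply $\sHom(V,-)$ to \eqref{AR}. By the almost split property, the connecting map $\sHom(V,\Omega^{-1}M)\to\sHom(V,M)$ kills exactly the non-isomorphisms, so its rank is $\delta_{V,\Omega^{-1}M}$. The preceding connecting map is the same map for $\Omega^{-1}V$, so its rank is $\delta_{V,M}$.

A \emph{ray} is an infinite sequence $N_0,N_1,\dots$ of indecomposable non-projective modules such that, with $N_{-1}=0$,
\begin{equation}\label{ray}
\vartheta N_n\cong N_{n-1}\oplus N_{n+1}\qquad(n\ge0).
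\end{equation}
A graded ray remains a ray when the grading is forgotten. Given $N_0$, one can try to build a ray recursively: as long as $N_n$ is indecomposable, (P2) gives $N_{n-1}\mid\vartheta N_n$, and \eqref{ray} defines $N_{n+1}$.

\begin{lemma}\label{raylemma}
If $N_0$ starts a ray, its component has tree class $A_\infty$ and $\Omega\vartheta N_0$ is indecomposable. If moreover $N_0$ is not $\tau$-periodic, the component is $\ZZ[A_\infty]$.
\end{lemma}

\begin{proof}
Put $M_n=\Omega^nN_n$. Up to projective summands, the almost split sequence ending in $M_n$ has middle term $\tau M_{n-1}\oplus M_{n+1}$. So the modules $\tau^iM_n$ make up the component.

Suppose that $M_a$ and $M_b$ lie in one $\tau$-orbit, with $0\le a<b$ and $a$ minimal. Comparing middle terms shows that $a>0$ and that $M_{a-1}$ lies in the orbit of $M_{b-1}$ or of $M_{b+1}$. This contradicts minimality, so the orbits are distinct. The same comparison now shows that a power of $\tau$ fixing one $M_n$ fixes all of them. Hence the component is $\ZZ[A_\infty]/\langle\tau^d\rangle$, where $d\ZZ=\{i:\tau^iN_0\cong N_0\}$.
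\end{proof}

Below, inequalities between series in $q$ are meant coefficientwise.

\section{Baby Verma modules: proof of (b)}

Let $Z=Z_r(\lambda)$ be non-projective, graded with its generator in degree $0$. We work with graded modules and define the formal series
\[
\psi(M)=\sum_{i\in\ZZ}\dim\sHom(\Omega^iZ,M)\,q^i .
\]
It is additive on direct sums, and $\psi(\Omega M)=q\,\psi(M)$.

The module $Z$ lives in degrees $\le0$ and is generated by the line $Z_0$, so $\sHom(Z,Z)=k$. Induction from $R^+$ is exact and preserves projectives. Hence, for $i>0$, the module $\Omega^iZ$ is a summand of $A\otimes_{R^+}\Omega^i_{R^+}k_\lambda$. The latter is generated in positive degrees by \eqref{degrees}, so $\Hom(\Omega^iZ,Z)=0$. By \eqref{duality}, the coefficients of $q^i$ and $q^{-i-1}$ in $\psi(Z)$ agree. Therefore
\begin{equation}\label{spherical}
\psi(Z)=1+q^{-1}.
\end{equation}
In particular $\psi(\Omega^jZ)=q^j+q^{j-1}$, so the modules $\Omega^jZ$ are pairwise non-isomorphic. For indecomposable non-projective $M$, property (P3) gives
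\begin{equation}\label{sub}
\psi(\vartheta M)\le(q+q^{-1})\,\psi(M),
\quad\text{with equality unless $M\cong\Omega^jZ$ for some $j$.}
\end{equation}
It also gives $\psi(\vartheta Z)=(q+q^{-1})(1+q^{-1})-1-q^{-1}=q+q^{-2}$.

We show by induction that $N_0=Z$ starts a ray with
\begin{equation}\label{psiN}
\psi(N_n)=q^n+q^{-n-1}.
\end{equation}
We have just checked \eqref{psiN} for $N_0$ and $N_1=\vartheta Z$. Let $n\ge1$. Suppose that $N_0,\dots,N_n$ have been constructed and satisfy \eqref{psiN}, and that $N_0,\dots,N_{n-1}$ are indecomposable.

Let $X$ be an indecomposable summand of $N_n$. By (P2) we have $N_{n-1}\mid\vartheta X$, so \eqref{sub} gives $q^{n-1}\le(q+q^{-1})\psi(X)$. Thus $q^n$ or $q^{n-2}$ occurs in $\psi(X)$. But $q^{n-2}$ does not occur in $\psi(N_n)$, since $n-2\ne-n-1$. So every indecomposable summand of $N_n$ contributes to the coefficient of $q^n$ in $\psi(N_n)$. That coefficient is $1$, so $N_n$ is indecomposable.

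The two exponents in \eqref{psiN} are not consecutive, so $N_n$ is not of the form $\Omega^jZ$. Equality in \eqref{sub} now gives
\[
\psi(N_{n+1})=(q+q^{-1})\psi(N_n)-\psi(N_{n-1})=q^{n+1}+q^{-n-2},
\]
which completes the induction.

By Lemma \ref{raylemma}, it remains to exclude a projective summand in the middle term of the almost split sequence ending in $Z$. By (P1), such a summand would make $\Omega Z$ simple. But $\Omega Z$ is non-projective and, like $Z$, free over $A^-$. This contradicts Lemma \ref{twist}(ii). \qed

\section{Simple modules: proof of (a)}

Let $L=L_r(\lambda)$ be non-projective, and write $R=R^-$. Since $A$ lives in even degrees, we can grade $L$ so that its highest and lowest degrees are $m$ and $-m$. By Lemma \ref{twist}(i), $L^w$ is a shift of $L$, and the shift must be zero. So $L^w\cong L$ as graded modules. Let $P$ be the graded projective cover of $L$, and put $H=\vartheta L=\rad P/\soc P$. Modules are graded unless we say otherwise.

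\subsection*{Step 1: counting summands over $R$}
The module $L|_R$ is a quotient of $Z_r(\lambda)|_R$, so it has the simple top $k_\lambda$, in degree $m$. In particular it is indecomposable and determines $L$. The same holds for any graded simple module. By Lemma \ref{twist}(ii), $L|_R$ is not projective. The indecomposable modules
\[
S_i=\Omega_R^i(L|_R)\qquad(i\in\ZZ)
\]
are pairwise non-isomorphic by \eqref{degrees}. Define the Laurent polynomial
\[
\chi(M)=\sum_{i\in\ZZ}\mult(S_i,M|_R)\,q^i .
\]
It is additive on direct sums, and $\chi(L)=1$. Restriction is exact and preserves projectives, so $\chi(\Omega^{\pm1}M)=q^{\pm1}\chi(M)$.

Call indecomposable non-projective modules $X$ and $M$ \emph{adjacent} if $X\mid\vartheta M$. This relation is symmetric by (P2). Let $\cC$ be the class of modules joined to $L$ by a chain of adjacencies. We claim that
\begin{equation}\label{additive}
\chi(\vartheta M)=(q+q^{-1})\,\chi(M)
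\quad\text{and}\quad\chi(M)\ne0
\qquad\text{for all }M\in\cC.
\end{equation}

If $M$ is free over the local self-injective algebra $A^+$, then so are $\Omega^{\pm1}M$, and hence all modules adjacent to $M$. By Lemma \ref{twist}(ii), $L$ is not $A^+$-free. So for $M\in\cC$, neither $M$ nor $V=\Omega^{-1}M$ is $A^+$-free. On the other hand, $A\otimes_RV\cong A^+\otimes V$ is $A^+$-free. The multiplication map $A\otimes_RV\to V$ therefore does not split, and so it lifts to the middle term of \eqref{AR}. Composing the lift with $v\mapsto1\otimes v$ splits \eqref{AR} over $R$.

This proves the equation in \eqref{additive}. It follows that if $\chi$ vanished on some $M\in\cC$, it would vanish on all modules adjacent to $M$, and eventually on $L$. The claim is proved.

We note two consequences for the ungraded module $L$. First, \emph{$L$ is not periodic}. For if $\Omega^jL$ is a shift of $L$, then the shift is zero because both modules are fixed by $w$. Applying $\chi$ gives $j=0$. Second, \emph{the middle term of the almost split sequence ending in $L$ has no projective summand}. Indeed $H\ne0$ by \eqref{additive}, so $\Omega L=\rad P$ is not simple, and (P1) applies.

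\subsection*{Step 2: an extreme degree}
Put $c=s-m$. We claim that
\begin{equation}\label{extreme}
\dim H_{-c}\le1,\qquad (S_1)_{-c}\ne0,\qquad (S_{-1})_c\ne0.
\end{equation}

Place $k_\lambda$ in degree $m$. Then $P$ is a summand of the projective module
\[
A\otimes_{A^0}k_\lambda\cong A^-\otimes A^+\otimes k_\lambda,
\]
whose lowest component has degree $m-s=-c$ and dimension one. This gives the first assertion.

The projective cover of $L|_R$ has its simple socle in degree $-c$, and the non-zero submodule $S_1$ contains this socle. This gives the second assertion. It also shows that all degrees of $L$ exceed $-c$, so $m<c$.

Finally, $L_{-m}$ lies in the socle of $L|_R$. So the injective hull of $L|_R$ has a summand with top in degree $-m+s=c$. As $L_c=0$, the third assertion follows.

\subsection*{Step 3: building the component}
Apply the recursion \eqref{ray} to $N_0=L$, so that $N_1=H$. As long as it runs, \eqref{additive} gives
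\[
\chi(N_n)=q^n+q^{n-2}+\dots+q^{-n}.
\]
In particular $N_n\ne0$. If the recursion produces a ray, then Lemma \ref{raylemma} and Step 1 show that the component of $L$ is $\ZZ[A_\infty]$ and that the middle term in question is indecomposable.

Otherwise, let $n\ge1$ be the first index for which $N_n$ is decomposable. For every indecomposable summand $X$ of $N_n$, (P2) gives $N_{n-1}\mid\vartheta X$, and hence
\[
\chi(N_{n-1})\le(q+q^{-1})\,\chi(X).
\]
So $\chi(X)$ contains at least one of any two consecutive terms of $\chi(N_n)$. As these terms have coefficient $1$, there are exactly two summands, and they take the terms alternately:
\[
N_n=X\oplus Y,\qquad
\chi(X)=q^n+q^{n-4}+\cdots,\qquad
\chi(Y)=q^{n-2}+q^{n-6}+\cdots .
\]
Write $\vartheta X=N_{n-1}\oplus X'$. By \eqref{additive}, $\chi(X')$ is $q^{n+1}$ for odd $n$ and $q^{n+1}+q^{-n-1}$ for even $n$. In particular $X'\ne0$.

\medskip\noindent
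\emph{The case $n\ge3$ is impossible.}
By (P2) we have $X\mid\vartheta X'$, so $\chi(X)\le(q+q^{-1})\chi(X')$. Every exponent on the right has absolute value at least $n$. But $q^{n-4}$ occurs on the left, and $|n-4|<n$.

\medskip\noindent
\emph{The case $n=2$ is impossible.}
Here $H$ is indecomposable and $\chi(Y)=1$. We have $H\mid\vartheta Y$ and $\chi(\vartheta Y)=\chi(H)$, so $\vartheta Y\cong H$ by \eqref{additive}. Twisting by $w$ fixes $L$, $H$ and $N_2$. It cannot interchange $X$ and $Y$, since $\vartheta X=H\oplus X'\not\cong H$. So it fixes $Y$, and hence $\Omega^{-1}Y$. Consider the almost split sequence
\[
0\longrightarrow\Omega Y\longrightarrow H\oplus Q\longrightarrow\Omega^{-1}Y\longrightarrow0 .
\]
Since $\chi(\Omega^{\pm1}Y)=q^{\pm1}$, we see from \eqref{extreme} that $(\Omega Y)_{-c}\ne0$ and $(\Omega^{-1}Y)_c\ne0$. Twisting by $w$ gives $(\Omega^{-1}Y)_{-c}\ne0$ as well. Thus $\dim(H\oplus Q)_{-c}\ge2$, and \eqref{extreme} forces $Q\ne0$.

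By (P1), $Y$ is simple. So $Y|_R$ is indecomposable, and $\chi(Y)=1$ gives $Y|_R\cong L|_R$, whence $Y\cong L$. Then $L$ occurs twice in $\vartheta H=L\oplus X\oplus Y$, whereas $H$ occurs once in $\vartheta L=H$. This contradicts (P2).

\medskip\noindent
\emph{The case $n=1$ gives $\ZZ[\tilde A_{12}]$.}
Here $H=X\oplus Y$ with $\chi(X)=q$ and $\chi(Y)=q^{-1}$. By \eqref{extreme} we have $X_{-c}\ne0$, hence $Y_{-c}=0$, while $(Y^w)_{-c}=Y_c\ne0$. Since $Y^w$ is a summand of $H^w\cong H$, it follows that $Y^w\cong X$. Also $\chi(\vartheta X)=q^2+1$, so $\vartheta X$ has at most two indecomposable summands, by \eqref{additive}.

Now forget the grading. Lemma \ref{twist}(i), applied to $H=\vartheta L$, gives $Y^w\cong Y$. Thus $\vartheta L\cong X\oplus X$, and (P2) then gives $\vartheta X\cong L\oplus L$. Put $M=\Omega X$. Up to projective summands, the almost split sequences ending in $L$ and in $M$ have middle terms
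\[
M\oplus M\qquad\text{and}\qquad\tau L\oplus\tau L .
\]
So the component consists of the $\tau$-orbits of $L$ and $M$. Any coincidence among the modules $\tau^iL$ and $\tau^iM$ would, on comparing middle terms, make $L$ periodic. Hence the component is the chain
\[
\cdots\longrightarrow\tau M\longrightarrow\tau L\longrightarrow M
\longrightarrow L\longrightarrow\tau^{-1}M\longrightarrow\cdots
\]
with distinct vertices and all arrows of valuation $(2,2)$. This is $\ZZ[\tilde A_{12}]$, and the theorem is proved. \qed

\end{document}
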